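# Riesz transforms modulo the harmonic profile on Lipschitz and uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Yang proved that, on an exterior $C^1$ domain and for $p\ge n$, $p>2$, the Dirichlet Riesz inequality holds after subtracting a constant multiple of the positive harmonic function $h$ that vanishes on the boundary. On Lipschitz domains no finite-dimensional correction works in general. We show that a pointwise correction does. For their classes of coefficients,
$$\|L_D^{1/2}f\|_p\approx\|h\nabla(f/h)\|_p\qquad\text{for all }1<p<\infty$$
on every exterior Lipschitz domain, and in fact on every unbounded uniform domain. The proof replaces boundary regularity by the Alt–Caffarelli–Friedman inequality.

## 1. Introduction

Let $n\ge2$, and let $A$ be a real, symmetric, bounded, uniformly elliptic matrix on $\mathbb R^n$. Put $L=-\operatorname{div}A\nabla$, and let $L_D$ be its Dirichlet realization on a domain $\Omega$. Let $p(L)\in(2,\infty]$ be the supremum of the $p$ for which $\nabla L^{-1/2}$ is bounded on $L^p(\mathbb R^n)$.

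Say that $A$ is in the *Jiang–Yang class* if either $A\in\mathrm{CMO}$, or $A\in\mathrm{VMO}$ and the means of $|A-I|$ over balls of radius $r>1$ are $O(r^{-\epsilon})$ for some $\epsilon>0$. In this class $p(L)=\infty$ (see [JY]).

### Previous results

The transform $\nabla L_D^{-1/2}$ is bounded for $1<p\le2$ [CD, Si]. For the Laplacian outside a ball it is unbounded when $p>2$ and $p\ge n$ [HS]; see also [KVZ].

For an exterior Lipschitz domain, let $p_c$ be the critical Riesz exponent of the bounded domain $\Omega\cap B(0,R)$, with $R$ large. The best results known to us are the following.

* For $n\ge3$ and $A\in\mathrm{VMO}$, Jiang and Lin [JL] proved boundedness for $1<p<\min\{n,p(L),3+\epsilon\}$. For general $A$, He [H1] obtained the range $1<p<\min\{n,p(L),p_c\}$.
* The main theorem of Jiang and Yang [JY] assumes that $\partial\Omega$ is $C^1$ and that $A$ is in their class. For $p>2$, $p\ge n$, it shows that the kernel of $L_D^{1/2}$ in $\dot W^{1,p}_0(\Omega)$ is a line $\mathbb Rh$, and that
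$$\inf_{c\in\mathbb R}\|\nabla(f-ch)\|_p\le C\|L_D^{1/2}f\|_p.\tag{1.1}$$
They also obtain (1.1) on Lipschitz domains when, in addition, $p<\min\{p(L),p_c\}$.
* He [H2] proved analogous finite-rank corrections on complete manifolds with ends.

These results on domains all stop at $p_c$. Even for the Laplacian, $p_c$ can be arbitrarily close to $3$ if $n\ge3$, and to $4$ if $n=2$ [JK, S1]. We remove this restriction.

### New results

Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. A domain $\Omega\subsetneq\mathbb R^n$ is *uniform* if any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $C|x-y|$, each point $z$ of which is within arclength $C\delta(z)$ of an endpoint. Examples are exterior Lipschitz domains, regions above Lipschitz graphs, and the exterior of the Koch snowflake.

**Throughout, $\Omega$ is an unbounded uniform domain.** Let
$$X=\{u:\ \chi u\in H^1_0(\Omega)\text{ for all }\chi\in C_c^\infty(\mathbb R^n)\}.$$
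There is a positive $h\in X$ with $Lh=0$ in $\Omega$, called the *harmonic profile* [GS, Ch. 4]. By the boundary Harnack principle it is unique up to a constant factor. Define
$$\nabla_hf=h\nabla(f/h)=\nabla f-\frac fh\nabla h .$$
Thus the constant $c$ in (1.1) is replaced, at each point $x$, by $f(x)/h(x)$.

Let $\omega(r)$ be the supremum, over $\xi\in\partial\Omega$, of the mean oscillation of $A$ on $B(\xi,r)$. Our hypothesis is:

**(V)** $\omega(r)\to0$ as $r\to0$. If $\partial\Omega$ is unbounded, also $\omega(r)\to0$ as $r\to\infty$.

The Jiang–Yang class satisfies (V) on every $\Omega$. On an exterior domain, every $A\in\mathrm{VMO}$ does.

**Theorem 1.** *Assume (V). For all $f\in H^1_0(\Omega)$,*
$$\|\nabla_hf\|_p\le C_p\|L_D^{1/2}f\|_p\qquad(1<p<p(L)),$$
$$\|L_D^{1/2}f\|_p\le C_p\|\nabla_hf\|_p\qquad(p(L)'<p<\infty).$$
*Also, $\nabla_hL_D^{-1/2}$ is of weak type $(1,1)$. In particular, for $A$ in the Jiang–Yang class,*
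$$\|L_D^{1/2}f\|_p\approx\|h\nabla(f/h)\|_p\qquad\text{for every }1<p<\infty .$$

All norms are taken with respect to Lebesgue measure. Neither $n$ nor the boundary restricts the range of $p$.

Jiang and Yang also deduce an $L^p$ gradient bound for the heat semigroup modulo $\mathbb Rh$. For the Laplacian we obtain a pointwise bound.

**Theorem 2.** *If $A=I$, the Dirichlet heat kernel satisfies*
$$|\nabla_{h,x}\,p_t(x,y)|\le Ct^{-(n+1)/2}e^{-c|x-y|^2/t}\qquad(t>0,\ x,y\in\Omega).$$
*Hence $\sqrt t\,\nabla_he^{-tL_D}$ is bounded on $L^p$, uniformly in $t$, for $1\le p\le\infty$.*

Theorem 1 also determines when a constant correction suffices. Put $H(\xi,r)=\sup_{\Omega\cap B(\xi,r)}h$.

**Theorem 3.** *Let $\Omega$ be an exterior Lipschitz domain. Assume (V), $2<p<p(L)$ and $p\ge n$. The following are equivalent.*

(a) *$\nabla h\in L^p(\Omega)$, and (1.1) holds for all $f\in H^1_0(\Omega)$.*

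(b) *$\|\nabla h\|_{L^p(\Omega\cap B(\xi,r))}\le Cr^{n/p-1}H(\xi,r)$ for all $\xi\in\partial\Omega$ and $r\le1$.*

*In that case one may take $c$ in (1.1) to be the mean of $f/h$ over a fixed ball.*

If $\partial\Omega$ is $C^1$ and $A\in\mathrm{VMO}$, then (b) holds for every $p$ by the boundary estimates of [S1]. So Theorem 1 implies the Jiang–Yang inequality, which extends from $C_c^\infty(\Omega)$ to $\dot W^{1,p}_0(\Omega)$ by density.

**Example.** Take the Laplacian outside a cube in $\mathbb R^3$, and let $p\ge6$. Near an interior point of an edge, the boundary Harnack principle gives $h\approx\varrho^{2/3}\sin(2\vartheta/3)$ in cylindrical coordinates. Thus $h/\varrho$ is not in $L^p$ there. By Poincaré's inequality in $\vartheta$, neither is $\nabla h$.

For $\chi\in C_c^\infty(\mathbb R^3)$ we have $\nabla_h(\chi h)=h\nabla\chi$, so $L_D^{1/2}(\chi h)\in L^p$ by Theorem 1. However, $\nabla(\chi h)\notin L^p$ unless $\chi$ vanishes on the edges. Hence (1.1) fails for $f\in H^1_0(\Omega)$, even if $\mathbb Rh$ is replaced by any finite-dimensional space.

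### Method and credit

If a solution $u$ vanishes on $\partial\Omega$, then $(u-ch)^+$ and $(u-ch)^-$, extended by zero, are disjointly supported subsolutions in a full ball. We choose $c$ to balance them. The two-phase inequality of [ACF] then forces almost linear decay, whatever the boundary looks like. The boundary Harnack principle controls $c$.

A Riesz transform corrected by $\nabla\log h$ was used by Devyver [D] for Schrödinger operators on complete manifolds, with $h\approx1$. Here $h$ vanishes on a rough boundary. Our passage from local estimates to $L^p$ bounds follows [DM, CD, ACDH, S1].

## 2. Preliminaries

Functions are real-valued. Functions on $\Omega$, including $\nabla_hu$, are extended by zero. The letter $\xi$ always denotes a point of $\partial\Omega$, and $K\ge2$ is a large structural constant. We write $B_s=B(0,s)$ and
$$\langle v\rangle_{q,B}=\Big(\frac1{|B|}\int_B|v|^q\Big)^{1/q}.$$

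### Elliptic estimates

We use the De Giorgi–Nash–Moser theory freely. Let $B$ be a ball of radius $r$, and let $u\in X$.

If $Lu=0$ in $\Omega\cap B$, then $u^\pm$ are subsolutions in all of $B$. To see this, test with $\phi\min(u^\pm/\epsilon,1)$, where $0\le\phi\in C_c^\infty(B)$, and let $\epsilon\to0$.

If $|Lu|\le G$ in $\Omega\cap B$, let $u^B\in u+H^1_0(\Omega\cap B)$ solve $Lu^B=0$ in $\Omega\cap B$. The maximum principle and the local boundedness of subsolutions give, for each $s>0$,
$$|u-u^B|\lesssim r^2G,\qquad \sup_{\frac12B}|u|\lesssim_s\langle u\rangle_{s,B}+r^2G.\tag{2.1}$$

Let $2<q<p(L)$. By [S1, Theorem A], solutions of $Lw=0$ in $2B\subset\mathbb R^n$ satisfy $\langle\nabla w\rangle_{q,B}\lesssim\langle\nabla w\rangle_{2,\frac32B}$. Consequently, if $|Lw|\le G$ in $2B$, then
$$\langle\nabla w\rangle_{q,B}\lesssim r^{-1}\langle w\rangle_{1,2B}+rG.\tag{2.2}$$

Indeed, for $G=0$ this follows from Caccioppoli's inequality and local boundedness. In general, integrate in one variable to write $Lw=\operatorname{div}V$ in $2B$, with $|V|\le4rG\mathbf 1_{2B}$. Then subtract the finite-energy solution of $Lw_1=\operatorname{div}V$ on $\mathbb R^n$ that has mean zero on $2B$. It satisfies $\|\nabla w_1\|_q\lesssim\|V\|_q$, because $\nabla L^{-1/2}$ is bounded on $L^q$ and $L^{q'}$.

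Now suppose $4B\subset\Omega$. Harnack's inequality and (2.2) give $\langle\nabla h/h\rangle_{q,B}\lesssim1/r$. Since $\nabla_hu=\nabla_h(u-ch)$, we obtain, for $|Lu|\le G$ in $2B$,
$$\langle\nabla_hu\rangle_{q,B}\lesssim r^{-1}\inf_c\langle u-ch\rangle_{1,2B}+rG\lesssim\langle\nabla_hu\rangle_{1,2B}+rG.\tag{2.3}$$
The last step is Poincaré's inequality for $u/h$.

### Geometry

Decompose $\Omega$ into dyadic Whitney cubes $Q$, with centres $x_Q$ and diameters $\ell_Q$, such that
$$10\ell_Q\le\operatorname{dist}(Q,\partial\Omega)\lesssim\ell_Q.$$
The balls $B_Q=B(x_Q,\ell_Q)$ have bounded overlap. Write $v_Q$ for the mean of $v$ on $B_Q$. By Harnack's inequality, $h\approx h_Q$ on $2B_Q$.

We use three standard properties of unbounded uniform domains.

**(G1)** Each $B(\xi,r)$ contains a point $z\in\Omega$ with $\delta(z)\approx r$. Let $Q_0(\xi,r)$ be a Whitney cube containing $z$.

**(G2)** Each $Q$ meeting $B(\xi,r)$ is joined to $Q_0(\xi,r)$ by a chain $\mathcal C(Q)$ of distinct, successively touching Whitney cubes $P$, with $Q\subset KP$ and $B_P\subset B(\xi,Kr)$. In particular, the chain has boundedly many cubes of each size.

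**(G3)** There is $\kappa\in(0,1)$ such that
$$\sum_{Q\cap B(\xi,r)\ne\emptyset}|Q|(r/\ell_Q)^\kappa\lesssim r^n.$$

For (G1), follow a uniform curve from a point near $\xi$ to a distant point. For (G2), follow one from $x\in Q\cap B(\xi,r)$ to $z$; along it $\delta(y)\gtrsim|x-y|$. For (G3), note that (G1) gives a $j$ such that every dyadic cube has a $j$-th generation descendant missing $\partial\Omega$, and iterate.

### The harmonic profile

**Lemma 4.** *For some $N$, every Whitney cube $P$ meeting $B(\xi,r)$ satisfies $H(\xi,r)\lesssim(r/\ell_P)^Nh_P$. In particular,*
$$H(\xi,2r)\lesssim H(\xi,r),\qquad \sup_{KP}h\lesssim h_P.$$

*Proof.* This is Domar's argument for the Carleson estimate. Let $Q_0=Q_0(\xi,2r)$. For $Q$ meeting $B(\xi,2r)$, Harnack's inequality along $\mathcal C(Q)$ bounds both $h_Q/h_{Q_0}$ and its reciprocal by $C(r/\ell_Q)^N$. Now (2.1) with $s=\kappa/N$, together with (G3), gives
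$$H(\xi,r)\lesssim h_{Q_0}\lesssim(r/\ell_P)^Nh_P.$$
The last two assertions follow by taking $\ell_P\approx r$. ∎

The boundary Harnack principle [GS, Ch. 4] (see also [BM]) states the following. If $v_1,v_2\in X$ are positive solutions in $\Omega\cap B(\xi,r)$, then any two values of $v_1/v_2$ on $\Omega\cap B(\xi,r/K)$ are comparable, uniformly in $\xi$ and $r$.

**Lemma 5.** *If $u\in X$ satisfies $Lu=0$ and $|u|\le1$ in $\Omega\cap B(\xi,r)$, then $|u|\lesssim h/H(\xi,r)$ on $B(\xi,r/K)$.*

*Proof.* Let $v\in|u|+H^1_0(\Omega\cap B(\xi,r))$ solve $Lv=0$ in $\Omega\cap B(\xi,r)$. Then $|u|\le v\le1$ there. By (G1) and Lemma 4, some $z\in\Omega\cap B(\xi,r/K)$ has $h(z)\gtrsim H(\xi,r)$. Compare $(v+\epsilon h)/h$ with its value at $z$, and let $\epsilon\to0$. ∎

**Lemma 6.** *For $u\in X$,*
$$\inf_c\langle u-ch\rangle_{1,B(\xi,r)}\lesssim r\langle\nabla_hu\rangle_{1,B(\xi,Kr)}.$$

*Proof.* Put $\varphi=u/h$ and $Q_0=Q_0(\xi,r)$. Poincaré's inequality on the balls of a chain gives
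$$\langle\varphi-\varphi_{Q_0}\rangle_{1,B_Q}\lesssim\sum_{P\in\mathcal C(Q)}\frac{\ell_P}{h_P}\langle\nabla_hu\rangle_{1,B_P}.\tag{2.4}$$
Multiply by $|Q|h_Q$ and sum over the $Q$ meeting $B(\xi,r)$. If $P\in\mathcal C(Q)$, then $Q\subset KP$, so $h_Q\lesssim h_P$. For fixed $P$, these cubes $Q$ have total volume $\lesssim|P|$. The sum is therefore at most
$$C\sum_P\ell_P\int_{B_P}|\nabla_hu|\lesssim r\int_{B(\xi,Kr)}|\nabla_hu|.\qquad∎$$

## 3. Decay at the boundary modulo $h$

We use the Alt–Caffarelli–Friedman inequality [ACF] in the Caffarelli–Jerison–Kenig form. Velichkov [V] proved it without any continuity assumption. If $w_1,w_2\in H^1(B_1)$ are nonnegative and subharmonic, and $w_1w_2=0$ a.e., then for $0<s\le\frac12$,
$$\prod_{i=1}^2\frac1{s^2}\int_{B_s}\frac{|\nabla w_i|^2}{|x|^{n-2}}\,dx\le C_n\Big(1+\sum_{i=1}^2\|w_i\|^2_{L^2(B_1)}\Big)^2.\tag{3.1}$$

**Lemma 7.** *Let $A_0$ be a constant symmetric elliptic matrix. Let $w_1,w_2\in H^1_{\rm loc}(B_1)$ be subsolutions of $-\operatorname{div}A_0\nabla$, with $0\le w_i\le1$ and $w_1w_2=0$. Then*
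$$\langle w_1\rangle_{1,B_s}\langle w_2\rangle_{1,B_s}\le Cs^2\qquad(0<s<1),$$
*where $C$ depends only on $n$ and the ellipticity constants.*

*Proof.* Only small $s$ matter. After a linear change of variables we may assume that $A_0=I$, $w_i\in H^1(B_1)$ and $s\le\frac14$.

Let $m_i$ be the mean of $w_i$ on $B_{2s}$, and let $a_i$ be the proportion of $B_{2s}$ on which $w_i>0$. The mean value inequality gives $w_i\le2^nm_i$ on $B_s$. Hence
$$\langle w_i\rangle_{1,B_s}\le4^na_im_i.$$
Since $w_1=0$ where $w_2>0$, Poincaré's inequality gives
$$a_2m_1\le\langle w_1-m_1\rangle_{1,B_{2s}}\lesssim s\langle\nabla w_1\rangle_{2,B_{2s}}.$$
The same holds with the indices exchanged. Therefore
$$\langle w_1\rangle_{1,B_s}\langle w_2\rangle_{1,B_s}\lesssim(a_2m_1)(a_1m_2)\lesssim s^2\langle\nabla w_1\rangle_{2,B_{2s}}\langle\nabla w_2\rangle_{2,B_{2s}}\lesssim s^2,$$
where the last step is (3.1). ∎

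Define the excess
$$E_\xi(u,r)=\inf_c\sup_{B(\xi,r)}|u-ch|.$$

**Lemma 8.** *Let $0<\alpha<1$. There are $\theta\in(0,\frac12)$ and $\eta>0$ such that every $u\in X$ with $Lu=0$ in $\Omega\cap B(\xi,r)$ satisfies*
$$E_\xi(u,\theta r)\le\theta^\alpha E_\xi(u,r)$$
*in each of the following cases:*

(i) *$\omega(r)\le\eta$;*

(ii) *$\partial\Omega$ is bounded, $\alpha<1-n/p(L)$, and $r\ge1/\eta$.*

*Proof.* Subtracting a multiple of $h$ and normalizing, it suffices to show that $E_\xi(u,\theta r)\le\theta^\alpha$ when $|u|\le1$ on $B(\xi,r)$.

Let $\theta\le1/(2K)$. Choose $c$ so that $w=u-ch$ has mean zero on $B(\xi,2\theta r)$. Lemma 5 gives $|c|\lesssim1/H(\xi,r)$. So $|w|\le C_0$ on $B(\xi,r)$, with $C_0$ independent of $\theta$. Rescale $B(\xi,r)$ to $B_1$. By (2.1),
$$E_\xi(u,\theta r)\le\sup_{B_\theta}|w|\le C\langle w\rangle_{1,B_{2\theta}}.\tag{3.2}$$

*Case (i).* We claim that there is $C_1$, independent of $\theta$, such that $\langle w\rangle_{1,B_{2\theta}}\le C_1\theta$ once $\eta$ is small enough in terms of $\theta$.

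Fix $\theta$. Consider any sequence of rescaled pairs $(A_k,w_k)$ as above for which the mean oscillation of $A_k$ on $B_1$ tends to zero. Along a subsequence, $A_k$ converges in $L^2(B_1)$ to a constant matrix $A_0$.

The functions $w_k^\pm$ are uniformly bounded subsolutions, so they are bounded in $H^1_{\rm loc}(B_1)$ by Caccioppoli's inequality. Along a further subsequence they converge, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to functions $W_\pm$.

These limits are $A_0$-subsolutions with $0\le W_\pm\le C_0$ and $W_+W_-=0$. They have equal means on $B_{2\theta}$. By Lemma 7,
$$\lim_k\langle w_k\rangle_{1,B_{2\theta}}=2\big(\langle W_+\rangle_{1,B_{2\theta}}\langle W_-\rangle_{1,B_{2\theta}}\big)^{1/2}\le C'\theta,$$
with $C'$ independent of $\theta$. The claim follows by contradiction, with $C_1=C'+1$. In view of (3.2), it remains to choose $\theta$ with $CC_1\theta\le\theta^\alpha$, and then $\eta$.

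*Case (ii).* Choose $q\in(n,p(L))$ with $\alpha<1-n/q$. After rescaling, $\Omega^c\subset\overline{B_\tau}$, where $\tau=\eta\,(1+\operatorname{diam}\Omega^c)$.

Let $v\in w+H^1_0(B_1)$ solve the rescaled equation in all of $B_1$. Then $|v|\le C_0$. By (2.2) and Morrey's inequality,
$$\operatorname{osc}_{B_{2\theta}}v\le C\theta^{1-n/q}.$$

The function $z=w-v\in H^1_0(B_1)$ is bounded by $2C_0$ and is a solution outside $\overline{B_\tau}$. Take a logarithmic cutoff $\chi$ equal to $0$ on $B_{2\tau}$ and to $1$ outside $B_{\sqrt\tau}$. Since $n\ge2$, we have $\|\nabla\chi\|_2\to0$ as $\tau\to0$. Testing with $\chi^2z$ gives $\|\nabla(\chi z)\|_2\lesssim\|\nabla\chi\|_2$. By Poincaré's inequality, $\|z\|_{L^2(B_1)}\to0$ as $\eta\to0$, uniformly in $u$, $\xi$ and $r$.

Since $w$ has mean zero on $B_{2\theta}$,
$$\langle w\rangle_{1,B_{2\theta}}\le C\theta^{1-n/q}+2\langle z\rangle_{1,B_{2\theta}}.$$
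Insert this in (3.2), and choose first $\theta$ and then $\eta$ small. ∎

We now iterate, allowing a right-hand side. Let $u\in X$ satisfy $|Lu|\le G$ in $\Omega\cap B(\xi,s)$, and put
$$\Phi_\xi(\rho)=E_\xi(u,\rho)+\rho^2G\qquad(\rho\le s).$$
At a scale $r\le s$ covered by Lemma 8, apply the lemma to $u^{B(\xi,r)}$. With (2.1) this gives
$$E_\xi(u,\theta r)\le\theta^\alpha E_\xi(u,r)+Cr^2G.$$

Take $\Lambda$ with $C+\Lambda\theta^2\le\Lambda\theta^\alpha$. Then $E_\xi(u,r)+\Lambda r^2G$ contracts by the factor $\theta^\alpha$ when $r$ is replaced by $\theta r$. At all other scales it does not increase. In each range below, a geometric sequence of ratio $\theta$ contains only boundedly many of those other scales.

Thus, under (V), for every $\alpha\in(0,1)$,
$$\Phi_\xi(\rho)\lesssim(\rho/s)^\alpha\Phi_\xi(s)\quad\text{if }\rho\le s,\text{ and either }s\le2\text{ or }\partial\Omega\text{ is unbounded}.\tag{3.3}$$

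If $\partial\Omega$ is bounded and $2<q<p(L)$, there is also $\beta>1-n/q$ such that
$$\Phi_\xi(\rho)\lesssim(\rho/s)^\beta\Phi_\xi(s)\quad\text{for }1\le\rho\le s.\tag{3.4}$$
For $q<n$ take $\beta=0$. For $q\ge n$ use case (ii), with $1-n/q<\beta<1-n/p(L)$.

## 4. A reverse Hölder inequality for $\nabla_h$

**Proposition 9.** *Assume (V), and let $2<q<p(L)$. Let $B\subset\mathbb R^n$ be any ball, of radius $r$. If $u\in X$ and $|Lu|\le G$ in $\Omega\cap2B$, then*
$$\langle\nabla_hu\rangle_{q,B}\lesssim\langle\nabla_hu\rangle_{1,2B}+rG.$$

*Proof.* First suppose that $|Lu|\le G$ in $\Omega\cap B(\xi,8r)$. We show that
$$\int_{B(\xi,r)}|\nabla_hu|^q\lesssim r^{n-q}U^q,\qquad U=\sup_{B(\xi,4r)}|u|+r^2G.\tag{4.1}$$

For each Whitney cube $Q$ meeting $B(\xi,r)$, pick $x\in Q\cap B(\xi,r)$ and a boundary point $\xi_Q$ nearest to $x$. Put $\rho_Q=2\delta(x)\approx\ell_Q$. Then
$$2B_Q\subset B(\xi_Q,\rho_Q)\subset B(\xi_Q,2r)\subset B(\xi,4r).$$
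So $\Phi_{\xi_Q}(2r)\lesssim U$, and the first inequality in (2.3) gives
$$\int_Q|\nabla_hu|^q\lesssim|Q|\,\ell_Q^{-q}\,\Phi_{\xi_Q}(\rho_Q)^q.\tag{4.2}$$
Fix $\alpha=1-\kappa/q$.

Suppose that $r\le1$ or that $\partial\Omega$ is unbounded. By (3.3) and (G3), the sum of (4.2) over $Q$ is at most
$$C(U/r)^q\sum_Q|Q|(r/\ell_Q)^\kappa\lesssim r^{n-q}U^q.$$

Suppose instead that $r>1$ and $\partial\Omega$ is bounded. Recall that $n-q+\beta q>0$.

* The cubes with $\rho_Q\le1$ lie in a fixed ball. For them, (3.3) and (3.4) give $\Phi_{\xi_Q}(\rho_Q)\lesssim\ell_Q^\alpha r^{-\beta}U$. By (G3) they contribute at most $Cr^{-\beta q}U^q\le Cr^{n-q}U^q$.
* Among the cubes with $\rho_Q>1$ there are boundedly many of each size, and $\ell_Q\le r$. By (3.4) they contribute at most $CU^q\sum_Q\ell_Q^{n-q}(\ell_Q/r)^{\beta q}\lesssim r^{n-q}U^q$.

This proves (4.1). Apply it to $u-ch$, estimate $U$ by (2.1), and choose $c$ by Lemma 6. The result is
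$$\langle\nabla_hu\rangle_{q,B(\xi,r)}\lesssim\langle\nabla_hu\rangle_{1,B(\xi,8Kr)}+rG.\tag{4.3}$$

A ball $B$ meeting $\Omega$ either satisfies $4B\subset\Omega$ or lies in some $B(\xi,5r)$. So (2.3) and (4.3) prove the proposition with $2B$ replaced by $K'B$, in both hypothesis and conclusion, for a fixed $K'$. To finish, cover $B$ by boundedly many balls of radius $r/K'$ centred in $B$. ∎

## 5. Proof of Theorem 1

**Step 1: the $L^2$ identity.** For $f\in C_c^\infty(\Omega)$, test $Lh=0$ with $f^2/h$. This gives the classical ground-state identity
$$\int A\nabla_hf\cdot\nabla_hf=\int A\nabla f\cdot\nabla f=\|L_D^{1/2}f\|_2^2.\tag{5.1}$$
It extends to $H^1_0(\Omega)$ by density. Since $L_D$ is injective, $L_D^{1/2}$ has dense range. So the map $L_D^{1/2}f\mapsto\nabla_hf$ extends to a bounded operator $T=\nabla_hL_D^{-1/2}$ on $L^2$.

**Step 2: off-diagonal bounds.** The kernels of $e^{-sL_D}$ and $sL_De^{-sL_D}$ are bounded by $Cs^{-n/2}e^{-c|x-y|^2/s}$ [O, Ch. 6].

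Let $\psi\in L^2$ be supported at distance $d$ from a set $E$, and put $v=e^{-sL_D}\psi$. Let $\chi=(1-\operatorname{dist}(\cdot,E)/\sqrt s)_+$. By (5.1),
$$\int_E|\nabla_hv|^2\lesssim\int A\nabla(\chi v)\cdot\nabla(\chi v)=\int\chi^2vL_Dv+\int v^2A\nabla\chi\cdot\nabla\chi.$$
For $a\in\{1,2\}$ and $b=n(\frac1a-\frac12)$, the Gaussian bounds then give
$$\|\nabla_he^{-sL_D}\psi\|_{L^2(E)}\lesssim s^{-(1+b)/2}e^{-cd^2/s}\|\psi\|_a.$$

Put $S_r=(I-e^{-r^2L_D})^n$. The spectral theorem gives, as an improper integral in $L^2$,
$$TS_r\psi=\frac1{\sqrt\pi}\int_0^\infty k(s)\nabla_he^{-sL_D}\psi\,ds,\qquad k(s)=\sum_{i=0}^n(-1)^i\binom ni\frac{\mathbf 1_{s>ir^2}}{\sqrt{s-ir^2}}.$$
We have $\int_0^{2nr^2}|k|\lesssim r$. For $s\ge2nr^2$, $k(s)$ is an $n$-th difference of $s^{-1/2}$, so $|k(s)|\lesssim r^{2n}s^{-n-1/2}$. Integrating in $s$ yields
$$\|TS_r\psi\|_{L^2(E)}\lesssim d^{-b}(r/d)^{2n}\|\psi\|_a\qquad(d\ge r).\tag{5.2}$$

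**Step 3: $p\le2$.** We use the Duong–McIntosh criterion [DM], in the form of [A, Theorem 1.1]. An $L^2$-bounded operator $T$ is of weak type $(1,1)$ if there are operators $P_r$, with kernels bounded by $Cr^{-n}e^{-c|x-y|^2/r^2}$, such that
$$\|T(I-P_r)\psi\|_{L^2(2^{j+1}B\setminus2^jB)}\lesssim2^{-j}(2^jr)^{-n/2}\|\psi\|_1$$
for all $j\ge2$ and all $\psi$ supported in a ball $B$ of radius $r$.

Regard our operators as acting on $\mathbb R^n$, by restriction and extension by zero, and take $P_r=I-S_r$. The hypothesis follows from (5.2) with $a=1$. So $T$ is of weak type $(1,1)$, and by interpolation it is bounded for $1<p\le2$.

**Step 4: $2<p<p(L)$.** Fix $q\in(p,p(L))$. We use Shen's real-variable lemma [S2, Theorem 4.2.3], with the reference ball exhausting $\mathbb R^n$:

> Let $F\in L^2$ and $0\le\Psi\in L^p$. Suppose that on each ball $B$ we have $|F|\le F_1+F_2$, where $\langle F_1\rangle_{2,B}\lesssim\inf_B\Psi$ and $\langle F_2\rangle_{q,B}\lesssim\langle F\rangle_{2,2B}+\inf_B\Psi$. Then $\|F\|_p\lesssim\|\Psi\|_p$.

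Let $f\in H^1_0(\Omega)$ with $\psi=L_D^{1/2}f\in L^p$. Take $F=\nabla_hf$ and $\Psi=(M(\psi^2))^{1/2}$, where $M$ is the Hardy–Littlewood maximal operator. For a ball $B$ of radius $r$, write
$$F=TS_r\psi+\nabla_hu,\qquad u=(I-S_r)f\in H^1_0(\Omega).$$

Split $\psi$ into its parts on $4B$ and on the dyadic annuli around $4B$. Use $L^2$ boundedness for the first part, and (5.2) with $a=2$ for the others. This gives
$$\langle TS_r\psi\rangle_{2,2B}\lesssim\sum_{j\ge0}2^{-2nj}2^{nj/2}\inf_B\Psi\lesssim\inf_B\Psi.\tag{5.3}$$

Next, $L_Du$ is a linear combination of the functions $L_D^{1/2}e^{-tL_D}\psi$ with $t=r^2,\dots,nr^2$. For $x\in2B$ and $y\in B$, the Gaussian bounds give
$$|L_D^{1/2}e^{-tL_D}\psi(x)|\le\int_0^\infty|L_De^{-(t+s)L_D}\psi(x)|\frac{ds}{\sqrt{\pi s}}\lesssim M\psi(y)\int_0^\infty\frac{ds}{(t+s)\sqrt s}\lesssim\frac{\Psi(y)}r.$$
Proposition 9 and (5.3) now yield
$$\langle\nabla_hu\rangle_{q,B}\lesssim\langle\nabla_hu\rangle_{2,2B}+\inf_B\Psi\lesssim\langle F\rangle_{2,2B}+\inf_B\Psi.$$
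By Shen's lemma, $\|\nabla_hf\|_p\lesssim\|\Psi\|_p\lesssim\|L_D^{1/2}f\|_p$.

For general $\psi\in L^2\cap L^p$, the functions $(I-e^{-tL_D})\psi$ lie in the range of $L_D^{1/2}$. They have $L^p$ norm at most $2\|\psi\|_p$ and tend to $\psi$ in $L^2$ as $t\to\infty$. Fatou's lemma gives $\|T\psi\|_p\lesssim\|\psi\|_p$.

**Step 5: the reverse inequality.** By polarizing (5.1) and using density,
$$\int\psi\,L_D^{1/2}f=\int A\nabla_hf\cdot T\psi\qquad(f\in H^1_0(\Omega),\ \psi\in L^2).$$
If $p(L)'<p<\infty$, then $T$ is bounded on $L^{p'}$. Taking the supremum over $\psi\in L^2$ with $\|\psi\|_{p'}\le1$ finishes the proof. ∎

## 6. Proof of Theorem 2

Let $A=I$ and $x\in\Omega$. We claim that if $u\in X$ and $|\Delta u|\le G$ in $\Omega\cap B(x,r)$, then
$$|\nabla_hu(x)|\lesssim r^{-1}\sup_{B(x,r)}|u|+rG.\tag{6.1}$$

First let $G=0$ and $|u|\le1$ on $B(x,r)$. Put $w=u-\frac{u(x)}{h(x)}h$, so that $w(x)=0$ and $\nabla w(x)=\nabla_hu(x)$.

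We have $|w|\lesssim1$ on $B(x,r/(4K))$. If $\delta(x)\ge r/(2K)$, this follows from Harnack's inequality for $h$. Otherwise it follows from Lemma 5 on $B(\xi,r/2)$, where $\xi$ is a boundary point nearest to $x$.

Lemma 7, applied to $w^\pm$, gives for small $s$
$$\langle w^+\rangle_{1,B(x,s)}\langle w^-\rangle_{1,B(x,s)}\lesssim(s/r)^2.$$
As $s\to0$, the left side equals $c_ns^2|\nabla w(x)|^2+o(s^2)$ with $c_n>0$. This proves (6.1) for $G=0$.

In general, let $u_j=u^{B(x,2^{-j}r)}$. By (2.1), $|u-u_j|\lesssim4^{-j}r^2G$. The case $G=0$ gives
$$|\nabla_hu_0(x)|\lesssim r^{-1}\sup_{B(x,r)}|u|+rG,\qquad|\nabla_h(u_{j+1}-u_j)(x)|\lesssim2^{-j}rG.$$
The interior gradient estimate for Poisson's equation shows that $\nabla_h(u-u_j)(x)\to0$. Summing over $j$ proves (6.1).

Finally, apply (6.1) to $u=p_t(\cdot,y)$ with $r=\sqrt t$, and use the Gaussian bounds for $p_t$ and $t\,\partial_tp_t$. ∎

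## 7. Proof of Theorem 3

Assume that $0\in\partial\Omega$ and $\Omega^c\subset B_R$, with $R\ge1$.

**(a) implies (b).** Let $r\le1$ and $m=r^{n/p-1}H(\xi,r)$. Take a cutoff $\chi$ equal to $1$ on $B(\xi,r)$ and supported in $B(\xi,2r)$, with $|\nabla\chi|\lesssim1/r$. By Theorem 1 and Lemma 4,
$$\|L_D^{1/2}(\chi h)\|_p\lesssim\|h\nabla\chi\|_p\lesssim m.$$
So (1.1) provides $c$ with
$$|1-c|\,\|\nabla h\|_{L^p(B(\xi,r))}+|c|\,\|\nabla h\|_{L^p(\{|x|>3R\})}\lesssim m.$$
The second norm is nonzero, since otherwise the maximum principle would make $h$ constant on $\Omega$. Thus $|c|\lesssim m$, and
$$\|\nabla h\|_{L^p(B(\xi,r))}\lesssim m+|c|\,\|\nabla h\|_p\lesssim m.$$

**(b) implies (a).** Put $\varphi=f/h$ and $Q_0=Q_0(0,4R)$. By Theorem 1 it suffices to show that $\nabla h\in L^p$ and that
$$\|(\varphi-\varphi_{Q_0})\nabla h\|_p\lesssim\|\nabla_hf\|_p,\tag{7.1}$$
because $\nabla(f-ch)=\nabla_hf+(\varphi-c)\nabla h$.

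Call a Whitney cube *near* if it meets $B_{4R}$, and *far* otherwise. For near $Q$, use the chain $\mathcal C(Q)$ from (G2). For far $Q$, form $\mathcal C(Q)$ by moving radially to the sphere $|x|=3R$ and then following a near chain. In the far case, each $P\in\mathcal C(Q)$ has $1\lesssim\ell_P\lesssim\ell_Q$. Every chain has boundedly many cubes of each size.

Put $\nu_P=\ell_P^{n/p-1}h_P$ and $\lambda_{PQ}=\ell_P/\ell_Q+\ell_Q/\ell_P$. We claim that, for some $\sigma>0$,
$$\sum_{Q:\,P\in\mathcal C(Q)}\lambda_{PQ}^\sigma\int_Q|\nabla h|^p\lesssim\nu_P^p.\tag{7.2}$$

*Near cubes.* Since $\partial\Omega$ is Lipschitz, $h$ vanishes on a fixed proportion of each small ball centred on $\partial\Omega$. So (2.1) and Poincaré's inequality give $H(\xi,r)\lesssim r\langle\nabla h\rangle_{2,B(\xi,2r)}$.

Together with (b) and the interior estimate, this shows that $\nabla h$ satisfies a weak reverse Hölder inequality with exponent $p$ on all small balls. By Gehring's lemma and Lemma 4, (b) holds with some exponent $q\in(p,p(L))$, for $r$ in any fixed bounded range.

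If $\sigma\le\kappa(1-p/q)$, then Hölder's inequality, (G3) and Lemma 4 bound the near part of (7.2) by
$$C\Big(\int_{KP}|\nabla h|^q\Big)^{p/q}\Big(\sum_{Q\subset KP}|Q|(\ell_P/\ell_Q)^\kappa\Big)^{1-p/q}\lesssim\nu_P^p.$$

*Far cubes.* There are boundedly many far cubes of each size. So it suffices to find $\epsilon>0$ with
$$\|\nabla h\|_{L^p(Q)}\lesssim(\ell_P/\ell_Q)^\epsilon\nu_P\qquad(P\in\mathcal C(Q)),\tag{7.3}$$
and then to take $\sigma<\epsilon p$.

If $n\ge3$, we may normalize $h=1-u_0$, where $u_0$ is the capacitary potential of $\Omega^c$. It satisfies $0\le u_0\lesssim|x|^{2-n}$ [LSW]. Then $h_P\approx1$, and (2.2) applied to $u_0$ gives $\|\nabla h\|_{L^p(Q)}\lesssim\ell_Q^{n/p+1-n}$. Since $p\ge n$, (7.3) holds with $\epsilon=1$.

If $n=2$, testing $Lh=0$ with $\chi^2/h$ gives
$$\int\chi^2|\nabla\log h|^2\lesssim\int|\nabla\chi|^2\qquad(\chi\in C_c^\infty(\Omega)).$$
Hence $\nabla\log h\in L^2(\{|x|>2R\})$. By Cauchy–Schwarz, the means of $\log h$ on circles of radii $t>s\ge2R$ differ by at most $C\sqrt{\log(t/s)}$. Harnack's inequality then gives $h_Q\lesssim(\ell_Q/\ell_P)^\gamma h_P$ for each $\gamma>0$. Also, $\|\nabla h\|_{L^p(Q)}\lesssim\nu_Q$ by (2.2). So (7.3) holds with $\epsilon=1-2/p-\gamma$, which is positive for small $\gamma$.

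This proves (7.2). Taking $P=Q_0$ shows that $\nabla h\in L^p$.

Now (2.4) and Hölder's inequality give
$$|\varphi_Q-\varphi_{Q_0}|^p\lesssim\sum_{P\in\mathcal C(Q)}\lambda_{PQ}^\sigma\,\nu_P^{-p}\int_{B_P}|\nabla_hf|^p.$$
By (7.2),
$$\sum_Q|\varphi_Q-\varphi_{Q_0}|^p\int_Q|\nabla h|^p\lesssim\|\nabla_hf\|_p^p.$$

Finally, let $1/s=1/p-1/q$. Since $p\ge n$, the Sobolev–Poincaré inequality applies with exponent $s$. With (2.2) it gives
$$\langle(\varphi-\varphi_Q)\nabla h\rangle_{p,B_Q}\le\langle\varphi-\varphi_Q\rangle_{s,B_Q}\langle\nabla h\rangle_{q,B_Q}\lesssim\langle\nabla_hf\rangle_{p,B_Q}.$$
Raise this to the power $p$, multiply by $|B_Q|$, and sum over $Q$. Together with the previous display, this proves (7.1). ∎
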